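# Periodic Orbit Theory at the Ehrenfest Time

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A quantum spectrum remembers the periodic orbits of the classical motion. Each isolated orbit modulates the density of states with a phase given by its action [1]. If the levels are weighted by the diagonal matrix elements of an observable, the modulation is weighted by the integral of that observable around the orbit [2,3]. Eckhardt's Varenna lectures [4, sections 2.1 and 7.2] apply this to a product $\hat B(t)\hat C$. An orbit $z_p(\tau)$ of period $T_p$ then carries the weight

$$
A_p^{\rm cl}(t)=\int_0^{T_p}B(z_p(\tau+t))\,C(z_p(\tau))\,d\tau . \tag{1}
$$

This expression underlies the periodic orbit theory of transition strengths and conductances. It is periodic in $t$, and it is noted in [4] that it cannot be right in the limit of infinite times. The purpose of this paper is to determine when it fails and what replaces it.

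For bounded $t$, eq. (1) has been proved [5,6,7]. For growing $t$ the available tool is Egorov's theorem. Let $\ell=\log(1/\hbar)$ and let $\lambda_{\max}$ be the largest expansion rate on the energy shell. The semiclassical expansion of $\hat B(t)$ is known up to $\lambda_{\max}t\approx 2\ell/3$, and there is a symbolic calculus for it up to $\ell/2$ [8,9]. Evolving one factor forward and the other backward, as in [10], extends the latter range to just below $\ell$. Trace formulae for long *periods* [11,12] concern a different variable. Wiggins [13] has recently given a leading order orbit sum for the exponential growth of out-of-time-order correlators near a transition state. I know of no earlier result on the weight of a periodic orbit when $t$ reaches the Ehrenfest time.

For smooth Hamiltonians with two degrees of freedom I prove the following.

- Only periodic orbits contribute to the oscillatory part of the correlation function for times up to almost $2\ell/\lambda_{\max}$.
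- In this range, an orbit with Lyapunov exponent $\lambda_p$ has the weight (1) as long as $\hbar e^{\lambda_pt}$ is small.
- If $\lambda_p>\lambda_{\max}/2$, the weight can be followed through and somewhat beyond the orbit's own Ehrenfest time $\ell/\lambda_p$. It is an oscillatory integral of $B$ over the unstable manifold and of $C$ over the stable manifold. In general it differs from (1) at leading order.

No ergodicity or global hyperbolicity is assumed. The formula also covers out-of-time-order products with any number of factors.

Several ideas are borrowed. The evaluation of the trace in coherent states follows [6], and Ehrenfest times that depend on the trajectory were used in [14]. Paul [15] has described observables at long times as operators attached to invariant leaves. Oscillatory integrals controlled by $\hbar e^{\lambda t}$ are familiar from the eikonal theory of scrambling in black holes and large $N$ models [16,17].

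Section 2 defines the weights and gives the trace formula. Section 3 bounds the distance over which an evolved observable can move a wave packet (3.2, 3.3) and finds its form near an orbit (3.4). The trace is computed in section 4, which completes the proof. Consequences for spectra are drawn in section 5.

## 2 Semiclassical correlation functions

### 2.1 The smoothed trace

Let $H$ be a real smooth function on phase space $\mathbb R^4$. I make the usual assumptions [18]: for some constant $K$, the function $H+K$ is an order function that grows at least like a power of $|z|$ and bounds every derivative of $H$ up to a constant. An example is ${\bf p}^2/2+V({\bf q})$ with $V$ a polynomial whose leading part is positive definite.

Hats and ${\rm Op}$ denote Weyl quantization, $U(t)=e^{-it\hat H/\hbar}$, and $\hat B(t)=U(-t)\hat BU(t)$. Let $E$ be a regular value of $H$, let $\Sigma$ be its energy shell and $\Phi^t$ the flow. The rate

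$$
\lambda_{\max}=\lim_{t\to\infty}\frac1t\log\max_{\Sigma}\|D\Phi^t\|
$$

is assumed to be positive.

The observables $B_1,C_1,\dots,B_m,C_m$ are independent of $\hbar$ and bounded with all derivatives. The spectrum is smoothed with

$$
\varphi(x)=\frac1{2\pi}\int\tilde\varphi(T)e^{-iTx}\,dT,\qquad \tilde\varphi\in C_c^\infty(\mathbb R\setminus\{0\}).
$$

Excluding $T=0$ removes the Weyl term. The quantity to be computed is

$$
G(t)=\sum_{|E_n-E|\le1}\varphi\Big(\frac{E_n-E}{\hbar}\Big)\,
\langle n|\hat B_1(t)\hat C_1\cdots\hat B_m(t)\hat C_m|n\rangle . \tag{2}
$$

The correlation function of [4] is the case $m=1$.

I assume that every primitive orbit $p\subset\Sigma$ with a period $rT_p$, $r\in\mathbb Z$, in the support of $\tilde\varphi$ is hyperbolic. Such orbits are isolated, so there are finitely many. Their actions, Maslov indices and transverse monodromy matrices are $S_p$, $\mu_p$ and $M_p$. The expanding eigenvalue of $M_p$ is $\Lambda_p=\pm e^{\lambda_pT_p}$.

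Throughout, "negligible" means $O(\hbar^N)$ for every $N$. Constants implied by $\lesssim$ never depend on $\hbar$ or $t$.

### 2.2 Stable and unstable manifolds

Choose unstable and stable vectors along $p$ with

$$
D\Phi^t\,{\bf e}^u(\tau)=e^{\lambda_pt}\,{\bf e}^u(\tau+t),\qquad
D\Phi^t\,{\bf e}^s(\tau)=e^{-\lambda_pt}\,{\bf e}^s(\tau+t),
$$

normalized by $(d{\bf q}\wedge d{\bf p})({\bf e}^u,{\bf e}^s)=1$.

A smooth map of a line is smoothly conjugate to its linear part near a hyperbolic fixed point [20]. Apply this to the return maps on the unstable and stable curves of $z_p(0)$, and extend by the flow. This gives smooth maps $w^u_\tau,w^s_\tau:\mathbb R\to\Sigma$, with value $z_p(\tau)$ and derivatives ${\bf e}^u(\tau)$, ${\bf e}^s(\tau)$ at the origin, such that

$$
\Phi^t w^u_\tau(u)=w^u_{\tau+t}(e^{\lambda_pt}u),\qquad
\Phi^t w^s_\tau(s)=w^s_{\tau+t}(e^{-\lambda_pt}s). \tag{3}
$$

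Increasing $\tau$ by $T_p$ multiplies both arguments by the sign of $\Lambda_p$.

For any $\lambda'>\lambda_{\max}$ the chain rule gives $|\partial^\alpha\Phi^t|\lesssim e^{|\alpha|\lambda'|t|}$ on $\Sigma$. Using (3) with $e^{\lambda_pt}=1+|u|$, one finds

$$
|\partial_u^j\,B(w^u_\tau(u))|\lesssim(1+|u|)^{j(\lambda'/\lambda_p-1)} . \tag{4}
$$

The same holds on the stable manifold.

### 2.3 The trace formula

Put $X=\hbar e^{\lambda_pt}$. The weight of the $r$-th repetition of $p$ is defined by

$$
A_{p,r}(t)=\frac{|\Lambda_p^r-1|}{(2\pi X)^m}\int_0^{T_p}\!d\tau\int d^mu\,d^ms\;
e^{\frac iX\sum_j s_j(u_j-u_{j+1})}
\prod_{j=1}^m B_j\big(w^u_{\tau+t}(u_j)\big)\,C_j\big(w^s_\tau(s_j)\big), \tag{5}
$$

where $u_{m+1}=\Lambda_p^ru_1$. The phase is a nondegenerate quadratic form, since $\Lambda_p^r\ne1$.

If $\lambda_{\max}<2\lambda_p$, then by (4) each derivative of the amplitude costs less than one power of $|(u,s)|$. The integral therefore converges after repeated integration by parts. Equivalently, it is the limit of the integrals with smooth cutoffs of increasing radius.

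If $\lambda_{\max}\ge2\lambda_p$, insert in (5) a fixed smooth compactly supported cutoff equal to one near $u=s=0$. For such orbits $X$ is at most a positive power of $\hbar$ at the times considered below, so the choice of cutoff has a negligible effect.

The result of this paper is the following.

*Let $\theta<2$ and $\epsilon>0$. There is $c>0$ such that, as $\hbar\to0$,*

$$
G(t)=\frac1{2\pi}\sum_{p,r}\tilde\varphi(rT_p)\,
\frac{A_{p,r}(t)}{|\det(M_p^r-1)|^{1/2}}\;e^{ir(S_p/\hbar-\pi\mu_p/2)}+O(\hbar^{1/2-\epsilon}), \tag{6}
$$

*where the sum is over the pairs with $rT_p\in{\rm supp}\,\tilde\varphi$. The error is uniform over all $t\ge0$ with*

$$
\lambda_{\max}t\le\theta\ell,\qquad \lambda_pt\le(1+c)\ell\quad\text{for each }p\text{ in the sum}. \tag{7}
$$

*If there are no such pairs, $G(t)$ is negligible.*

Negative times are included by taking some observables equal to one, since $\hat B(-t)\hat C$ and $\hat B\hat C(t)$ have the same diagonal matrix elements.

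## 3 Observables at long times

Increasing $\theta$ only strengthens the claim. I therefore assume that $\theta>1$, and that $\lambda_{\max}<\theta\lambda_p$ for each orbit in the sum with $\lambda_{\max}<2\lambda_p$. The small number $c$ is fixed at the end. Set

$$
\nu=\theta-1,\qquad t'=t/2,\qquad \eta=\hbar^{1/2-c},\qquad R=\hbar^{-6c/(1-\nu)} .
$$

Two expansion rates are needed, a global one and one for the vicinity of $p$:

$$
\lambda_{\rm gl}=(1+c)\lambda_{\max},\qquad
\lambda_{\rm loc}=(1+c)\max(\lambda_p,\lambda_{\max}/\theta).
$$

With (7) they satisfy

$$
\lambda_p<\lambda_{\rm loc}\le\lambda_{\rm gl}\le\theta\lambda_{\rm loc},\qquad
e^{\lambda_{\rm loc}t'}\le\hbar^{-1/2-2c}. \tag{8}
$$

The letter $N_0$ stands for an exponent that is independent of $c$ and may grow from line to line.

### 3.1 Cutoffs and coherent states

Only a neighbourhood of $\Sigma$ matters. Replace the observables by compactly supported ones that agree with them near $\Sigma$. Replace $H$ by $H'=f(H)$, where $f(x)=x$ near $E$, $0\le f'\le1$, and $f'$ is supported in a short interval.

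To see that this is allowed, take cutoffs $\chi_0,\dots,\chi_{2m}$ supported close to $E$, with $\chi_0=1$ near $E$ and $\chi_{i+1}=1$ near the support of $\chi_i$. The functional calculus [18, chapters 8 and 9] gives, up to negligible errors in trace norm,

$$
\chi_i(\hat H)=\chi_i(\hat H'),\qquad(\hat H-\hat H')\chi_i(\hat H)=0,\qquad
\hat B\chi_i(\hat H)=\chi_{i+1}(\hat H)\hat B'\chi_i(\hat H),
$$

where $B'$ is the modified observable. By Duhamel's formula the two propagators agree on the range of $\chi_i(\hat H)$ for times $O(\ell)$, again up to negligible errors. One may thus insert $\chi_0(E_n)$ in (2) and change the factors one at a time.

From now on $H$ and the observables are the modified ones. The new flow is the old one run for the time $f'(H)t$. It is the identity outside a compact set. If the support of $f'$ is short enough, then $\|D\Phi^t\|\lesssim e^{\lambda'|t|}$ on all of $\mathbb R^4$ for some $\lambda'<\lambda_{\rm gl}$. Conjugating by $U(t')$ gives

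$$
G(t)={\rm tr}\Big[\hat O_1\cdots\hat O_{2m}\,\varphi\Big(\frac{\hat H-E}\hbar\Big)\chi_0(\hat H)\Big],\qquad
\hat O_{2j-1}=\hat B_j(t'),\quad\hat O_{2j}=\hat C_j(-t'), \tag{9}
$$

up to a negligible error. The estimates below are written for $\hat B(t')$. Those for $\hat C(-t')$ follow by reversing the flow.

Let $|y\rangle$ be the Gaussian coherent states, with $\int|y\rangle\langle y|\,dy/(2\pi\hbar)^2=1$. For bounded $T$, Egorov's theorem gives $\|(\hat z-\Phi^Ty)^\alpha U(T)|y\rangle\|\lesssim\hbar^{|\alpha|/2}$. Hence, for every $N$,

$$
|\langle z|U(T)|y\rangle|\lesssim\big(1+|z-\Phi^Ty|/\sqrt\hbar\,\big)^{-N}. \tag{10}
$$

The matrix element $\langle z|\hat a|y\rangle$ is the integral of $a$ against a normalized Gaussian of width $\sqrt\hbar$, centred at $(z+y)/2$, times a plane wave of wavenumber $|z-y|/\hbar$. If $\|\partial^\alpha a\|_{L^2}\lesssim F^{|\alpha|}$ for all $\alpha$, integration by parts gives

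$$
|\langle z|\hat a|y\rangle|\lesssim\hbar^{-1}\Big(\frac{\hbar F+\sqrt\hbar}{|z-y|}\Big)^{N}. \tag{11}
$$

With bounds in the supremum norm the same holds without the factor $\hbar^{-1}$.

### 3.2 A single time step

Eq. (11) is useful for $F$ almost as large as $1/\hbar$, far outside the range of the symbolic calculus. The aim is therefore to bound the derivatives of the exact Weyl symbol without approximating it. Write

$$
\|\hat a\|_j=\max_{|\alpha|=j}\|\partial^\alpha a\|_{L^2}.
$$

Fix a time $T_0$ and a smooth function $0\le\chi\le1$, either identically one or compactly supported. Let $\zeta:\mathbb R^4\to\mathbb R^4$ be smooth and equal to the identity outside a compact set, with $\zeta\circ\Phi^{T_0}={\rm id}$ near the support of $\chi$. Put $L=\sup\|D\zeta\|$ and $V=U(T_0)\hat\chi$.

Derivatives of a Weyl symbol correspond to commutators with $\hat z_k/\hbar$. Consider the class of operators $U(T_0)\hat g$, where $g$ is bounded with all derivatives and negligible away from the support of $\chi$. For $V_1$ in this class, Egorov's theorem at the fixed time $T_0$ and the product formula give

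$$
V_1\hat z_k=\hat\zeta_kV_1+\hbar V_1',
$$

with $V_1'$ in the same class. For two such operators it follows that

$$
[\hat z_k,V_1^*\hat aV_2]=V_1^*[\hat\zeta_k,\hat a]V_2+\hbar\,\big(V_1'^*\hat aV_2-V_1^*\hat aV_2'\big). \tag{12}
$$

Let $J$ be the symplectic unit matrix. Up to a sign, the symbol of $[\hat\zeta_k,\hat a]/i\hbar$ is exactly $\sum_i{\cal R}_i\,\partial_ia$. Here ${\cal R}_i$ is the operator on $L^2(\mathbb R^4)$ with semiclassical Weyl symbol

$$
\int_{-1/2}^{1/2}(J\nabla\zeta_k)_i(z+xJ\xi)\,dx,\qquad(z,\xi)\in\mathbb R^8 .
$$

For linear $\zeta_k$ this is immediate. For plane waves $\zeta_k$ and $a$ it is Moyal's sine formula, and the general case follows by superposition.

The symbol of ${\cal R}_i$ is bounded by $L$, and all its derivatives are bounded. The Calderón–Vaillancourt theorem [19, Theorem 4.23] bounds $\|{\rm Op}(g)\|$ by a constant times a finite sum of the terms $\hbar^{|\alpha|/2}\sup|\partial^\alpha g|$. For small $\hbar$, $\|{\cal R}_i\|$ is therefore at most an absolute constant times $L$. The repeated commutators of ${\cal R}_i$ with $\partial_z$ are bounded as well.

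Now apply (12) $j$ times. The only term with $j$ derivatives of $a$ is the one in which $V$ stands on both sides and no derivative falls on an ${\cal R}_i$. The $L^2$ norm of a symbol is proportional to the Hilbert–Schmidt norm, and $\|V\|\le1+O(\hbar)$. Thus

$$
\|V^*\hat aV\|_j\le(1+O(\hbar))\,(K_0L)^j\,\|\hat a\|_j+K_j\sum_{i<j}\|\hat a\|_i . \tag{13}
$$

The constants $K_j$ with $j\ge1$ depend on $T_0$, $\chi$ and $\zeta$, but $K_0\ge1$ is absolute.

I use (13) in two ways.

**Global steps.** Take $\chi=1$ and $\zeta=\Phi^{-T_0}$. For large $T_0$ one has $K_0L\le e^{\lambda_{\rm gl}T_0}$.

**Local steps.** Let $T_0$ also be a multiple of $T_p$, so that $\Phi^{T_0}$ fixes every point of $p$. Take

$$
\zeta(z)=z+\psi(z)\,(\Phi^{-T_0}z-z),
$$

where $\psi$ cuts off to a tube of radius $\delta_1$ about $p$ and $|\nabla\psi|\lesssim1/\delta_1$. For small $\delta_1$ one has $L\lesssim e^{\lambda_pT_0}$, with a constant independent of $T_0$. Hence $K_0L\le e^{\lambda_{\rm loc}T_0}$ for large $T_0$. Let $\chi$ equal one near $p$ and be supported in a much thinner tube. From here on $\chi$ and $V$ refer to this choice.

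For $kT_0\le t'$, define

$$
\hat B^{(k)}=V^{*k}\,\hat B(t'-kT_0)\,V^k,\qquad
F_k=e^{\lambda_{\rm loc}kT_0+\lambda_{\rm gl}(t'-kT_0)} .
$$

This operator arises from some $\hat B(t_0)$, $0\le t_0<T_0$, by global steps followed by $k$ local ones. Iterate (13) and use induction on $j$. The lower order terms grow at a strictly smaller exponential rate and sum geometrically. The $O(\ell)$ factors $1+O(\hbar)$ have a bounded product. The outcome is

$$
\|\hat B^{(k)}\|_j\lesssim F_k^{\,j}. \tag{14}
$$

### 3.3 The range of an evolved observable

For $k=0$, eqs. (11) and (14) show that $\langle z|\hat B(t')|y\rangle$ is negligible, and decays rapidly in $|z-y|$, unless

$$
|z-y|\le\hbar^{-c}\big(\hbar^{1-(1+c)\theta/2}+\sqrt\hbar\,\big). \tag{15}
$$

For small $c$ this distance tends to zero, because $\theta<2$.

Near the orbit there is a better bound. Let $z$ and $y$ lie within a distance $\delta\ge\eta$ of $p$. Fix a small $\delta_*>0$, and let $k$ be the largest integer with

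$$
kT_0\le t',\qquad\delta\,e^{\lambda_{\rm loc}kT_0}\le\delta_* . \tag{16}
$$

If $\delta>\delta_*$, take $k=0$.

By (10) and Schur's test, the coherent state amplitudes of $U(iT_0)|y\rangle$ have negligible $L^2$ norm outside a tube of radius $d_i$ about $p$, where

$$
d_0=\delta+\eta,\qquad d_{i+1}=e^{\lambda_{\rm loc}T_0}d_i+\eta .
$$

For $i\le k$ these radii are $\lesssim\delta_*$. If $\delta_*$ is small, $\hat\chi$ therefore acts on all these states as the identity, up to negligible errors. There are only $O(\ell)$ such errors, so

$$
\langle z|\hat B(t')|y\rangle=\langle z|\hat B^{(k)}|y\rangle+\text{negligible}. \tag{17}
$$

Since $k$ is maximal,

$$
e^{\lambda_{\rm loc}(t'-kT_0)}\lesssim1+\delta e^{\lambda_{\rm loc}t'} . \tag{18}
$$

Together with (8) this yields

$$
\sqrt\hbar\,F_k\lesssim\sqrt\hbar\,e^{\lambda_{\rm loc}t'}\big(1+\delta e^{\lambda_{\rm loc}t'}\big)^\nu
\lesssim\hbar^{-4c}\big(\delta/\sqrt\hbar\,\big)^\nu . \tag{19}
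$$

By (11), the matrix element is negligible unless

$$
\frac{|z-y|}{\sqrt\hbar}\le\hbar^{-5c}\Big(\frac\delta{\sqrt\hbar}\Big)^\nu . \tag{20}
$$

Since $\nu<1$, the range of the observable grows more slowly than the distance from the orbit. This is what will confine the trace.

### 3.4 Observables close to the orbit

At $z_p(\tau)$ write tangent vectors as

$$
v=\vartheta\,\dot z_p+e\,{\bf n}+u\,{\bf e}^u+s\,{\bf e}^s .
$$

The vector ${\bf n}(\tau)$ is symplectically orthogonal to ${\bf e}^u$ and ${\bf e}^s$, and $\nabla H\cdot{\bf n}=1$. Then $(\vartheta,e)$ and $(u,s)$ are canonical pairs. Let $|v|$ be the largest modulus of the four coordinates.

Let $W$ be the unitary translation and dilation with $W^*\hat zW=z_p(\tau)+\sqrt\hbar\,\hat v$. The components of $\hat v$ have Planck constant one, so $[\hat u,\hat s]=i$. Their coherent states $|v\rangle$ are mapped by $W$ to $|z_p(\tau)+\sqrt\hbar\,v\rangle$, up to a phase.

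Take $\delta$ to be a large constant times $\sqrt\hbar R$, and take $k$ as in (16). Since $R^{\nu-1}=\hbar^{6c}$, eq. (19) gives

$$
\sqrt\hbar\,F_k\lesssim\hbar^{2c}R . \tag{21}
$$

**Comparison with the classical evolution.** The classical counterpart of one step is $a\mapsto\chi^2\cdot(a\circ\Phi^{T_0})$, with $\chi$ omitted in a global step. A symplectic matrix has the same norm as its inverse, so $\|D\Phi^{T_0}\|\le L$ on the support of $\chi$. By the chain rule the classical step obeys (13) in the supremum norm. The function

$$
b=(B\circ\Phi^{t'})\prod_{i=0}^{k-1}\chi^2\circ\Phi^{iT_0},
$$

and all intermediate functions in its construction, thus have derivatives of order $j$ bounded by a constant times $F_k^j$. In the variable $z/\sqrt\hbar$ these derivatives are $O(R^j)$, while those of $H$ and $\chi$ are $O(\hbar^{j/2})$.

The difference between the Moyal and Poisson brackets with $H$ involves only derivatives of $H$ of order three or more. The difference between the Moyal and ordinary products with $\chi$ involves only derivatives of $\chi$ of order one or more. In operator norm each remainder is bounded by a fixed finite number of derivatives of the two factors [19, chapter 4]. By Duhamel's formula, each quantum step therefore differs from the quantized classical step by $O(\sqrt\hbar R^{N_0})$. Adding the $O(\ell)$ errors gives

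$$
\|\hat B^{(k)}-\hat b\|\lesssim\sqrt\hbar\,R^{N_0}. \tag{22}
$$

Within the distance $\delta$ of $p$ one has $b=B\circ\Phi^{t'}$.

**Reduction to the unstable coordinate.** For $|v|\le2R$, compare the trajectories starting at $z_p(\tau)+\sqrt\hbar\,v$ and at $w^u_\tau(\sqrt\hbar\,u)$. Let $\Delta_i$ be their difference at time $iT_0$, and let $P=D\Phi^{T_0}(z_p(\tau))$.

Up to $O(\delta^2)$, the vector $\Delta_0$ has no unstable component. On such vectors $P^i$ grows at most linearly. By (16), $|P^i\Delta_0|\lesssim\ell\delta$ for $i\le k$. Both trajectories stay within $\delta e^{\lambda_{\rm loc}iT_0}$ of $z_p(\tau)$ at these times, so

$$
\Delta_{i+1}=P\Delta_i+O\big(\delta e^{\lambda_{\rm loc}iT_0}|\Delta_i|\big).
$$

Summing this recursion and using $\lambda_p<\lambda_{\rm loc}$,

$$
|\Delta_i|\lesssim\ell\delta+\sum_{l<i}e^{\lambda_p(i-l)T_0}\,\delta e^{\lambda_{\rm loc}lT_0}|\Delta_l|
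\lesssim\ell\delta+\delta_*\max_{l<i}|\Delta_l| .
$$

For small $\delta_*$ this gives $|\Delta_k|\lesssim\ell\delta$. By (8) and (18), the remaining time $t'-kT_0$ enlarges the difference by a factor $O(R^4)$ at most. Eq. (3) then gives

$$
b\big(z_p(\tau)+\sqrt\hbar\,v\big)=B\big(w^u_{\tau+t'}(\sqrt X\,u)\big)+O(\sqrt\hbar R^{N_0}),\qquad|v|\le2R. \tag{23}
$$

Let $\rho$ be smooth and even, equal to one on $[-2,2]$ and zero outside $[-3,3]$. Define

$$
\beta_j(u)=\rho(u/R)\,B_j\big(w^u_{\tau+t'}(\sqrt X\,u)\big),\qquad
\gamma_j(s)=\rho(s/R)\,C_j\big(w^s_{\tau-t'}(\sqrt X\,s)\big).
$$

Matrix elements between coherent states are Gaussian averages of the symbol. Eqs. (17), (22) and (23) therefore imply, for $|v|,|v'|\le R$,

$$
\begin{aligned}
\langle v|W^*\hat B_j(t')W|v'\rangle&=\langle v|\beta_j(\hat u)|v'\rangle+O(\sqrt\hbar R^{N_0}),\\
\langle v|W^*\hat C_j(-t')W|v'\rangle&=\langle v|\gamma_j(\hat s)|v'\rangle+O(\sqrt\hbar R^{N_0}).
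\end{aligned} \tag{24}
$$

The two observables have become functions of conjugate operators.

Note also that $\beta_j(u)=\rho(u/R)\,b(w^u_\tau(\sqrt\hbar\,u))$, with $b$ formed from $B_j$. By (21) its $i$-th derivative is $O((\hbar^{2c}R)^i)$, and likewise for $\gamma_j$. By (11), the matrix elements of $\beta_j(\hat u)$ and $\gamma_j(\hat s)$ are negligible and rapidly decaying for $|v-v'|>\hbar^cR$.

## 4 Evaluation of the trace

### 4.1 Localization on periodic orbits

Take the trace (9) in coherent states $|y_0\rangle$. The factor $\chi_0(\hat H)$ confines $y_0$ to a compact set. Moreover, $\|(\hat H-H(y_0))^N|y_0\rangle\|\lesssim\hbar^{N/2}$. Hence only points with $|H(y_0)-E|\le\eta$ contribute, and for these $\chi_0$ may be dropped. Inserting further coherent states gives, up to a negligible error,

$$
G(t)=\int\frac{dT}{2\pi}\,\tilde\varphi(T)\,e^{iET/\hbar}
\int_{|H(y_0)-E|\le\eta}\ \prod_{i=0}^{2m}\frac{dy_i}{(2\pi\hbar)^2}\;
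\langle y_{2m}|U(T)|y_0\rangle\prod_{i=1}^{2m}\langle y_{i-1}|\hat O_i|y_i\rangle . \tag{25}
$$

By (10) and (15), the integral may be restricted to configurations in which all the $y_i$, and also $\Phi^Ty_0$, are within $o(1)$ of $y_0$. By compactness $y_0$ is then close to one of the orbits $p$, and $T$ is close to $rT_p$. If there is no such orbit, $G(t)$ is negligible, as claimed.

Fix $p$ and $r$, and write $\Lambda=\Lambda_p^r$. Linearize the flow over the time $rT_p+\sigma$ in both $v$ and $\sigma$. The result is

$$
(\vartheta,e,u,s)\mapsto(\vartheta+\kappa e+\sigma,\ e,\ \Lambda u,\ s/\Lambda) \tag{26}
$$

for some shear $\kappa$. Since $\Lambda\neq1$, the displacement and the energy $e$ determine $u$, $s$ and $\sigma$. Therefore

$$
{\rm dist}(y_0,p)+|T-rT_p|\lesssim|\Phi^Ty_0-y_0|+|H(y_0)-E| . \tag{27}
$$

Now put $\delta=\eta+\max_i{\rm dist}(y_i,p)$. By (10), (20) and (27), the integrand of (25) is negligible unless

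$$
\delta/\sqrt\hbar\lesssim\hbar^{-5c}\big(\delta/\sqrt\hbar\,\big)^\nu .
$$

This forces $\delta/\sqrt\hbar\lesssim\hbar^{-5c/(1-\nu)}\le\hbar^cR$. The same bound then holds for $|y_i-y_0|/\sqrt\hbar$ and $|T-rT_p|/\sqrt\hbar$.

### 4.2 Integration along the orbit

Substitute

$$
y_i=z_p(\tau)+\sqrt\hbar\,v_i,\qquad T=rT_p+\sqrt\hbar\,\sigma,\qquad v_0=(0,e,u,s),\qquad0\le\tau<T_p .
$$

By section 4.1 one may restrict to $|v_i|\le R$ and $|\sigma|\le R$. Up to a factor $1+O(\sqrt\hbar R)$, the measure in (25) is

$$
\frac{d\tau\,d\sigma\,de\,du\,ds}{(2\pi)^3}\prod_{i=1}^{2m}\frac{dv_i}{(2\pi)^2}.
$$

All powers of $\hbar$ have cancelled, the volume is $O(R^{N_0})$, and the integrand is bounded. Pointwise errors $O(\sqrt\hbar R^{N_0})$ thus produce a total error of the same form. With such an error one may replace $\tilde\varphi(T)$ by $\tilde\varphi(rT_p)$, and the energy restriction by $|e|\le\hbar^{-c}$. The phases relating $|y_i\rangle$ to $W|v_i\rangle$ cancel around the closed chain.

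Over a bounded time, a wave packet $W\phi$ is propagated by the quadratic approximation to $H$ along its trajectory, with an error $\lesssim\sqrt\hbar\max_{|\alpha|\le3}\|\hat v^\alpha\phi\|$ [21]. For $\phi=|v_0\rangle$ and the time $rT_p$ this error is $O(\sqrt\hbar R^3)$. Over the remaining time $\sqrt\hbar\,\sigma$, Duhamel's formula allows $W^*(\hat H-E)W$ to be replaced by $\sqrt\hbar\,\hat e$, with the same error. Hence

$$
e^{iET/\hbar}\,W^*U(T)W|v_0\rangle
=e^{ir(S_p/\hbar-\pi\mu_p/2)}\,e^{-i\sigma\hat e-i\kappa\hat e^2/2}\,{\cal D}\,|v_0\rangle+O(\sqrt\hbar R^3), \tag{28}
$$

where $({\cal D}\phi)(u)=|\Lambda|^{-1/2}\phi(u/\Lambda)$. The operator on the right quantizes (26). The fourth root of unity in front of it is the Maslov factor of the ordinary trace formula [6].

Insert (24) and (28) in (25). In the resulting integral the restrictions $|v_i|,|\sigma|\le R$ can be lifted again. Indeed, each observable has range at most $\hbar^cR$ by section 3.4, and the kernel of the operator in (28) is a Gaussian about the graph of (26). Since $|e|\le\hbar^{-c}$, the linear version of (27) confines the integrand to $|v_i|,|\sigma|\lesssim\hbar^cR$, with negligible and rapidly decaying tails.

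The integrals over $v_1,\dots,v_{2m}$ are now resolutions of the identity. They leave

$$
\langle v_0|\,e^{-i\sigma\hat e-i\kappa\hat e^2/2}\,\hat Q_\tau\,|v_0\rangle,\qquad
\hat Q_\tau=\beta_1(\hat u)\gamma_1(\hat s)\cdots\beta_m(\hat u)\gamma_m(\hat s)\,{\cal D}.
$$

The operator $\hat Q_\tau$ acts on the transverse degree of freedom. Its kernel is a Schwartz function, and so is its Weyl symbol $Q_\tau(u,s)$. The expectation value is the convolution of $e^{-i\sigma e-i\kappa e^2/2}Q_\tau(u,s)$ with a normalized Gaussian on $\mathbb R^4$. Let $g_0$ be the marginal of this Gaussian in $e$. Integration over $u$ and $s$ gives

$$
2\pi\,{\rm tr}\,\hat Q_\tau\int e^{-i\sigma e'-i\kappa e'^2/2}\,g_0(e-e')\,de' .
$$

Integration over $\sigma$ turns this into $(2\pi)^2g_0(e)\,{\rm tr}\,\hat Q_\tau$. The integral of $g_0$ over $|e|\le\hbar^{-c}$ differs negligibly from one. The contribution of $(p,r)$ to $G(t)$ is therefore

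$$
\frac{\tilde\varphi(rT_p)}{2\pi}\,e^{ir(S_p/\hbar-\pi\mu_p/2)}\int_0^{T_p}{\rm tr}\,\hat Q_\tau\,d\tau+O(\sqrt\hbar R^{N_0}). \tag{29}
$$

### 4.3 The transverse trace

The kernel of ${\cal D}$ is $|\Lambda|^{1/2}\delta(u-\Lambda u')$, and that of $\gamma(\hat s)$ is $(2\pi)^{-1}\int e^{is(u-u')}\gamma(s)\,ds$. Consequently

$$
{\rm tr}\,\hat Q_\tau=\frac{|\Lambda|^{1/2}}{(2\pi)^m}\int d^mu\,d^ms\;e^{i\sum_js_j(u_j-u_{j+1})}\prod_{j=1}^m\beta_j(u_j)\gamma_j(s_j),
\qquad u_{m+1}=\Lambda u_1 . \tag{30}
$$

It remains to remove the cutoffs $\rho$. They matter only where $x=(u_1,\dots,s_m)$ has modulus at least $R$.

Suppose first that $\lambda_{\max}<\theta\lambda_p$. Then (4) holds with the exponent $j\nu$. Since $X\le\hbar^{-c}$, each derivative of the amplitude costs a factor $O(\hbar^{-c}|x|^\nu)$. The gradient of the phase is comparable to $|x|$. Each integration by parts thus gains

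$$
\hbar^{-c}|x|^{\nu-1}=\hbar^{5c}(R/|x|)^{1-\nu},
$$

and removing the cutoffs has a negligible effect.

Otherwise $\lambda_{\max}\ge2\lambda_p$, and (7) gives $X\le\hbar^{1-\theta/2}$. For small $c$ one has $\sqrt XR\to0$. The amplitude with the fixed cutoff of section 2.3 has bounded derivatives in $x$. The same integration by parts exchanges the cutoffs $\rho$ for that one.

Finally, rescale $x$ by $\sqrt X$, shift $\tau$ by $t'$, and use

$$
|\det(M_p^r-1)|^{1/2}=|\Lambda-1|\,|\Lambda|^{-1/2}.
$$

Then (29) becomes the term $(p,r)$ of (6). Choosing $c$ so small that $R^{N_0}\le\hbar^{-\epsilon}$ completes the proof.

## 5 Spectroscopy at long times

### 5.1 Range of the classical formula

For $X\le1$, stationary phase at the origin in (5) gives

$$
A_{p,r}(t)=\int_0^{T_p}\prod_{j=1}^mB_j(z_p(\tau+t))\,C_j(z_p(\tau))\,d\tau+O(X). \tag{31}
$$

Throughout $\lambda_{\max}t\le\theta\ell$, the formula of [3,4] is thus correct as long as $\hbar e^{\lambda_pt}\to0$ for the orbits in the sum. In particular, orbits with $\lambda_p\le\lambda_{\max}/2$ keep their classical weight up to almost $2\ell/\lambda_{\max}$.

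For the rest of this section let $p$ have the largest exponent among the orbits in the sum, with $\lambda_p>\lambda_{\max}/2$. For $m=1$ the weight is

$$
A_{p,r}=\frac1{2\pi|Y|}\int_0^{T_p}\!d\tau\iint du\,ds\;e^{-ius/Y}\,B\big(w^u_{\tau+t}(u)\big)\,C\big(w^s_\tau(s)\big),
\qquad Y=\frac{\hbar e^{\lambda_pt}}{\Lambda_p^r-1}. \tag{32}
$$

One more term of the stationary phase expansion gives

$$
A_{p,r}=A_p^{\rm cl}(t)-iY\int_0^{T_p}(\nabla B\cdot{\bf e}^u)(\tau+t)\,(\nabla C\cdot{\bf e}^s)(\tau)\,d\tau+O(Y^2). \tag{33}
$$

The weight depends on $\hbar$ and $t$ only through $X$ and through $t$ modulo $2T_p$. Both stay fixed along the sequences

$$
t_j=t_0+2jT_p,\qquad\hbar_j=Xe^{-\lambda_pt_j}, \tag{34}
$$

which satisfy (7) for large $j$ when $\theta>\lambda_{\max}/\lambda_p$.

Suppose the integral in (33) does not vanish at $t_0$. This can be arranged for any orbit by a choice of the transverse derivatives of $B$ and $C$. For small fixed $X$, the difference $A_{p,r}-A_p^{\rm cl}$ is then a nonzero constant along (34), although $\hbar_j\to0$. The time $\ell/\lambda_p$ is thus the limit of validity of (1), up to an additive constant.

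### 5.2 Response functions

Linear response involves the commutator $[\hat B(t),\hat C]$. The weight of the reversed product $\hat C\hat B(t)$ follows from (5) with $m=2$ and $B_1=C_2=1$. Integration over $s_2$ sets $u_2=\Lambda_p^ru_1$ and leaves (32) with $\Lambda_p^rY$ in place of $Y$. Denoting the right hand side of (32) by ${\cal A}(Y)$, the commutator has the weight

$$
{\cal A}(Y)-{\cal A}(\Lambda_p^rY). \tag{35}
$$

To first order in $X$ this is $i\hbar e^{\lambda_pt}$ times the integral in (33). That is $i\hbar$ times the growing part of the Poisson bracket $\{B\circ\Phi^t,C\}$, integrated around the orbit. Eq. (35) continues this exponential growth into the regime where the commutator is of order one.

### 5.3 Observables that vanish near the orbit

According to (1), an orbit is invisible to observables that vanish near it. At the Ehrenfest time this is no longer true.

Let $B,C\ge0$ vanish near $p$. Suppose that $B$ is positive somewhere on the unstable manifold and $C$ is positive somewhere on the stable manifold. Define

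$$
g(x)=\int_0^{T_p}d\tau\int\frac{du}{|u|}\,B\big(w^u_{\tau+t}(u)\big)\,C\big(w^s_\tau(x/u)\big).
$$

This function is nonnegative, vanishes near $x=0$ and grows at most logarithmically. For suitable $t$ modulo $2T_p$ it is not identically zero. It is then not a polynomial, so its Fourier transform is not supported at the origin.

By (32), this Fourier transform equals $2\pi|Y|{\cal A}(Y)$ at the frequency $1/Y$. Since $g$ is real, there are values of $Y$ of either sign with ${\cal A}(Y)\ne0$. Along the corresponding sequence (34), the orbit contributes to $G$ with an amplitude of order one, although every term of the expansion (33) vanishes.

## 6 Final remarks

The ordinary trace formula sees a periodic orbit through its linearization. At the Ehrenfest time a correlation function also sees the global stable and unstable manifolds. The action, the Maslov index and the stability determinant are unchanged, and the whole effect is carried by the weight (5). Unlike (1), this weight depends on the repetition number $r$. The geometric summation that leads to the zeta function for matrix elements in [4] therefore no longer applies as it stands.

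The result has limits. The smoothing function is fixed, so individual levels are not resolved. Billiards are not covered, since the Hamiltonian must be smooth. The proof passes the Ehrenfest time only by a small fraction of it and does not reach the zero frequency limit of the conductance.

The factor two enters twice, in the localization estimate (20) and in the convergence of the integral (5). This suggests that it is a true threshold, but I have not proved that it is optimal.
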